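\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}

\title[A short proof of the Noether inequality for $3$-folds]
{A short proof of the Noether inequality for algebraic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\vol(X)\geq \frac43p_g(X)-\frac{10}3$ for every
projective $3$-fold $X$ of general type, a theorem due to J.~A.~Chen, M.~Chen,
Y.~Hu and C.~Jiang. The hardest case has been that of a canonical pencil of
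surfaces of volume $1$. We settle it by adjunction on a single component of the
fixed part. The argument is the same for all values of $p_g(X)$ and needs
nothing from the classification of these surfaces.
\end{abstract}

\maketitle

\section{\bf Introduction}

The geography of varieties of general type asks which values their birational
invariants can take. For a projective variety $X$ of dimension $r$ with a
resolution $W$, two of the most basic invariants are the {\it geometric genus}
and the {\it canonical volume},
$$p_g(X)=h^0(W,K_W),\qquad
\vol(X)=\lim_{m\to\infty}\frac{r!\,h^0(W,mK_W)}{m^r},$$
and {\it general type} means $\vol(X)>0$. Surfaces of general type obey
Noether's inequality $\vol\geq 2p_g-4$. Its counterpart for $3$-folds is
\begin{equation}\label{eq:N}
\vol(X)\geq \frac43p_g(X)-\frac{10}3,
\end{equation}
which was reached in several stages.
\begin{enumerate}
\item Kobayashi \cite{Kob92} found infinitely many families for which equality
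holds.
\item Inequality \eqref{eq:N} was proved for smooth canonically polarized
$3$-folds by M.~Chen \cite{Che04b}, for smooth minimal ones by Catanese, M.~Chen
and Zhang \cite{CCZ06}, and for Gorenstein minimal ones by J.~A.~Chen and
M.~Chen \cite{CC15}.
\item With no condition on the minimal model, it was proved for $p_g\leq4$ by
M.~Chen \cite{Che07} and for $p_g\geq21$ by J.~A.~Chen, M.~Chen and Jiang
\cite{CCJ20}, who then lowered $21$ to $11$ in \cite{CCJ20a}.
\item M.~Chen, Hu and Jiang \cite{CHJ24} settled the range $5\leq p_g\leq10$.
\end{enumerate}

The purpose of this paper is to prove the final result by a short argument that
depends on none of these works.

\begin{thm}\label{main}
Inequality \eqref{eq:N} holds for every projective $3$-fold $X$ of general type.
\end{thm}

This contains \cite[Theorem 1.1]{CCJ20}, which is the same statement for
$p_g\leq4$ or $p_g\geq21$. The heart of the matter is the case where the
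canonical image is a curve. It is covered by the following theorem.

\begin{thm}\label{main2}
Let $W$ be a smooth projective $3$-fold of general type and $\psi\colon W\to B$ a
fibration onto a smooth curve. Assume that $|K_W-\psi^*A|\neq\emptyset$ for a
divisor $A$ of degree $n\geq2$ on $B$. Then
$$\vol(W)\geq\frac43n-2.$$
\end{thm}

Let us describe where the difficulty used to lie and how we avoid it. Only
fibers of volume $1$ cause trouble, and such a fiber has geometric genus $1$ or
$2$. In \cite{CCJ20}, the first kind is treated with Reid's Riemann--Roch formula
and a case analysis of the bicanonical map. The second kind requires the
connectedness lemma, Koll\'ar's bound for the log canonical thresholds of the
fiber, the classification of surfaces of minimal degree, and the weak positivity
of direct images. In \cite{CHJ24}, the second kind is treated instead through a
two-parameter family of linear systems and a theorem on adjoint systems on the
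fiber \cite[Theorem 3.2]{CCZ06}, while the first kind is quoted from
\cite{CCJ20}. Both papers have to distinguish whether or not the pencil is free
on some minimal model, and both rely on \cite{Che07} for $p_g\leq4$.

We work on a minimal model $Y$ {\it over $B$}, where the pencil is free by
construction. Although $K_Y$ may fail to be nef, $L=K_Y+F$ is nef for a fiber
$F$. Write $K_Y\equiv nF+Z$ with $Z$ effective. If $K_F^2=1$, then $Z$ has a
component $D$ of coefficient $1$ with $(L\cdot F\cdot D)=1$. Let $T$ be the
minimal resolution of the normalization of $D$, and let $H$ be the pullback of
$L$ to $T$. A genus inequality for $H$ and adjunction for $D$ give the two halves
of
$$-2\leq ((K_T+H)\cdot H)\leq 3H^2-(n+2).$$
Hence $H^2\geq\frac n3$, and so
$$\vol(Y)\geq L^3-3\geq (n+1)+H^2-3\geq\frac43n-2.$$
Besides classical facts on curves, surfaces and volumes, the proof of
Theorem~\ref{main} uses only the $3$-dimensional minimal model program and
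Grauert--Riemenschneider vanishing.

\begin{remark}
Our contribution is the argument just sketched. The rest of the proof adapts
earlier work, as follows.
\begin{enumerate}
\item The division into cases by the dimension of the canonical image goes back
to \cite{Kob92,Che04a}, and Theorem \ref{d3} is Kobayashi's.
\item Lemma \ref{lem:83} and Theorem \ref{d2} are streamlined forms of
\cite[Proposition 2.9, Theorem 4.2]{CCJ20}. That paper compares canonical divisors
by Kawamata's extension theorem \cite{Kaw99}, following a suggestion of Y.~Hu. We
use the standard Lemma \ref{lem:adj} instead. A related use of the negativity
lemma appears in \cite[\S3]{CHJ24}.
\item Our bound for fibers of volume at least $2$ is the one obtained in the proof
of \cite[Theorem 4.4]{CCJ20}. Lemma \ref{lem:nef} can also be deduced from
\cite{Kaw99}.
\item The contribution of the fixed part to the volume was estimated, in the
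Gorenstein case, in \cite[\S5]{Che04a}. Relative minimal models occur in
\cite[\S3]{CCJ20}. Our $D$ corresponds to the divisor $D_0$ in the proof of
\cite[Theorem 4.7]{CCJ20}, which is controlled there by weak positivity.
\end{enumerate}
For canonical pencils, \cite{CCJ20} and \cite{CHJ24} also contain bounds stronger
than \eqref{eq:N}. We do not reprove those.
\end{remark}

We end the introduction with a question about the method.

\begin{question}
Can adjunction on the fixed part give sharp bounds for canonical pencils in
higher dimensions?
\end{question}
Our choice of $D$ uses that $K_F$ is Cartier, which may fail once $\dim F\geq3$.

\section{\bf Preliminaries}

\subsection{Notation and conventions}\label{sec:not}\

The ground field is algebraically closed of characteristic $0$, and our
terminology is that of \cite{KM98}. Divisors have integer coefficients unless
they are called $\bQ$-divisors. A {\it fibration} is a surjective morphism with
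connected fibers. A {\it terminal $3$-fold} is a normal projective $3$-fold with
$\bQ$-factorial terminal singularities. It has only finitely many singular points
\cite[Corollary 5.18]{KM98}, and the same plurigenera as its resolutions.

The volume $\vol(N)$ of a $\bQ$-Cartier $\bQ$-divisor $N$ on a projective variety
of dimension $r$ is homogeneous of degree $r$ and depends only on the numerical
class of $N$. It does not decrease when an effective $\bQ$-Cartier $\bQ$-divisor
is added, and it equals $N^r$ if $N$ is nef \cite[\S2.2.C]{Laz04}. For a terminal
$3$-fold $Y$ we have $\vol(Y)=\vol(K_Y)$.

We use three standard results on $3$-folds.

\smallskip
\noindent{\bf Minimal models} (\cite{Mor88,KM98}). Let $W$ be a smooth projective
$3$-fold of general type with a morphism to a projective variety $B$, possibly a
point. Then a sequence of divisorial contractions and flips over $B$ leads from
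$W$ to a terminal $3$-fold $Y$ with $K_Y$ nef over $B$.

\smallskip
\noindent{\bf Cone theorem} (\cite[Theorem 3.7]{KM98}). If $Y$ is a terminal
$3$-fold (or a smooth projective surface), then $\overline{NE}(Y)$ is the sum of
$\overline{NE}(Y)_{K_Y\geq0}$ and the $K_Y$-negative extremal rays. Each such ray
is spanned by a curve, and there is a fibration onto a normal projective variety
contracting exactly the curves in that ray.

\smallskip
\noindent{\bf Vanishing.} If $Y$ is a terminal $3$-fold and $\phi\colon Y\to Y'$
is a birational morphism, then $R^1\phi_*\OO_Y(K_Y)=0$. Indeed,
$\OO_Y(K_Y)=\rho_*\omega_{\widetilde Y}$ for a resolution
$\rho\colon\widetilde Y\to Y$, so this sheaf embeds in
$R^1(\phi\circ\rho)_*\omega_{\widetilde Y}$, which is zero by the
Grauert--Riemenschneider theorem \cite[Corollary 2.68]{KM98}.

\subsection{A restriction comparison by adjunction}\

The following well-known lemma puts no condition on the singularities of $D$.

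\begin{lem}\label{lem:adj}
Let $Y$ be a terminal $3$-fold, $Z$ an effective divisor on $Y$, and $D$ a
component of $Z$ of coefficient $1$. Let $T$ be the minimal resolution of the
normalization $D^\nu$ of $D$, and $\mu\colon T\to Y$ the induced morphism. Then
$$\mu^*(K_Y+Z)\sim_\bQ K_T+\Delta$$
for an effective $\bQ$-divisor $\Delta$.
\end{lem}

\begin{proof}
The divisor $Z-D$ is effective and $\bQ$-Cartier, and does not contain $D$. Its
pullback is therefore effective, and we may assume that $Z=D$.

Let $U\subseteq D^\nu$ be the set of smooth points lying over smooth points of
$Y$. Its complement is finite, and we also view $U$ as an open subset of $T$.
Adjunction on the smooth locus of $Y$ and duality for the normalization give an
injection $\omega_U\to\mu^*\OO_Y(K_Y+D)|_U$, whose divisor of zeros is the
conductor. Choose $r>0$ with $r(K_Y+D)$ Cartier. The $r$-th power of this
injection is a rational section of $\OO_T(r\mu^*(K_Y+D)-rK_T)$. Denote its divisor
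by $r\Delta$.

The section is regular on $U$, so the pushforward of $\Delta$ to $D^\nu$ is
effective. Since the resolution is minimal, every curve $\ell$ contracted by
$T\to D^\nu$ satisfies $(\Delta\cdot\ell)=-(K_T\cdot\ell)\leq0$. By the negativity
lemma \cite[Lemma 3.39]{KM98}, these two facts imply $\Delta\geq0$.
\end{proof}

\subsection{Two inequalities for fibered surfaces}\

For an irreducible curve $H$, the next inequality would say that $p_a(H)\geq0$.

\begin{lem}\label{lem:genus}
Let $h\colon T\to B$ be a fibration from a smooth projective surface onto a smooth
curve, with general fiber $C$. If $H$ is a nef $\bQ$-divisor on $T$ with
$(H\cdot C)=1$, then
$$((K_T+H)\cdot H)\geq-2.$$
\end{lem}

\begin{proof}
Suppose that a fiber contains a $(-1)$-curve $\ell$, and let
$\sigma\colon T\to T'$ contract it. Then $H'=\sigma_*H$ is nef and has degree $1$
on the fibers of $T'\to B$. We have $H=\sigma^*H'-t\ell$ with $t=(H\cdot\ell)$, and
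$0\leq t\leq(H\cdot C)=1$ because $H$ is nef. Thus
$$((K_T+H)\cdot H)=((K_{T'}+H')\cdot H')+t(1-t)\geq((K_{T'}+H')\cdot H').$$
So we may assume that no fiber contains a $(-1)$-curve.

If $K_T+2C$ is nef, then $((K_T+H)\cdot H)\geq(K_T\cdot H)\geq-2$.

Otherwise, as $C$ is nef, the cone theorem gives a $K_T$-negative extremal ray on
which $K_T+2C$ is negative. Since $T\not\simeq\bP^2$, this ray is spanned by a
curve $\ell$ that is either a $(-1)$-curve or a fiber of a $\bP^1$-bundle
structure on $T$ \cite[Theorem 1.28]{KM98}. In both cases
$(K_T\cdot\ell)\geq-2$, which forces $(C\cdot\ell)=0$. Hence $\ell$ lies in a fiber
of $h$. It is then not a $(-1)$-curve, and $h$ is itself the $\bP^1$-bundle. Take a
section $\Gamma$ and write $H\equiv\Gamma+sC$ with $s\in\bQ$. Since
$(K_T\cdot C)=-2$, the terms in $s$ cancel:
\[((K_T+H)\cdot H)=((K_T+\Gamma)\cdot\Gamma)=2g(B)-2\geq-2.\qedhere\]
\end{proof}

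The second inequality is needed only when the canonical image is a surface.

\begin{lem}[{cf. \cite[Proposition 2.9]{CCJ20}}]\label{lem:83}
Let $S$ be a smooth projective surface of general type and $C$ a general fiber of
a fibration from $S$ onto a curve. If $K_S\equiv mC+G$ for an integer $m\geq2$ and
an effective divisor $G$, then
$$\vol(S)\geq\frac83(m-1).$$
\end{lem}

\begin{proof}
Push $C$ and $G$ forward to the minimal model of $S$, keeping their names, and let
$K$ be the canonical divisor of that model. Then $K\equiv mC+G$, the curve $C$ is
nef, and $(K\cdot C)>0$ by the Hodge index theorem. If $(K\cdot C)\geq3$, then
$K^2\geq3m$ and we are done.

Assume that $(K\cdot C)\leq2$. Since $(K\cdot C)\geq2C^2$ and $(K\cdot C)+C^2$ is
even, we get $C^2=0$ and $(G\cdot C)=(K\cdot C)=2$. We claim that every component
$\Gamma$ of $G$ satisfies
$$3(K\cdot\Gamma)\geq(m-4)(C\cdot\Gamma).$$
This is clear if $(C\cdot\Gamma)=0$. Otherwise the coefficient $e$ of $\Gamma$ in
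$G$ is at most $2$. The genus formula gives $\Gamma^2\geq-2-(K\cdot\Gamma)$, so
$$(K\cdot\Gamma)\geq m(C\cdot\Gamma)+e\Gamma^2
\geq m(C\cdot\Gamma)-4-2(K\cdot\Gamma),$$
and the claim follows from $(C\cdot\Gamma)\geq1$. Summing over the components with
their coefficients gives $3(K\cdot G)\geq2(m-4)$. Therefore
$K^2=2m+(K\cdot G)\geq\frac83(m-1)$.
\end{proof}

\section{\bf The volume of a pencil of surfaces over a curve}\label{sec:pencil}

Throughout this section, $Y$ is a terminal $3$-fold of general type and
$f\colon Y\to B$ is a fibration onto a smooth curve such that $K_Y$ is nef over
$B$. A general fiber $F$ misses the finitely many singular points of $Y$. It is a
smooth minimal surface of general type, so $K_F^2$ is a positive integer. Put
$$L=K_Y+F.$$
Then $L$ is Cartier near $F$, and $L|_F\sim K_F$.

\begin{lem}\label{lem:nef}
The divisor $L$ is nef.
\end{lem}

\begin{proof}
As $F$ is nef, by the cone theorem it suffices to show that $(L\cdot\ell)\geq0$ for
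an irreducible curve $\ell$ spanning a $K_Y$-negative extremal ray. The
contraction $\phi\colon Y\to Y'$ of this ray is birational, because $K_Y$ is big.
It contracts no curve in a fiber of $f$, because $K_Y$ is nef over $B$. Hence
$\phi|_F$ is finite, and $\ell$ dominates $B$, so it meets $F$ at some point $x$.

Let $U\subseteq Y$ be the preimage of an affine neighborhood of the point
$\phi(\ell)$. Then $F\cap U$ is affine, so some section of $\OO_F(K_F)$ over
$F\cap U$ is nonzero at $x$. By the vanishing in Subsection \ref{sec:not},
$H^1(U,\OO_Y(K_Y))=0$. The exact sequence
$$0\to\OO_Y(K_Y)\to\OO_Y(L)\to\OO_F(K_F)\to0$$
thus lifts our section to some $s\in H^0(U,\OO_Y(L))$. Choose $r>0$ with $rL$
Cartier. The restriction of $s^r$ to $\ell\subseteq U$ is nonzero at $x$, so
$(L\cdot\ell)\geq0$.
\end{proof}

To return from $L$ to $K_Y$ we use a special case of Siu's inequality
\cite[Theorem 2.2.15]{Laz04}, whose proof we recall.

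\begin{lem}\label{lem:siu}
We have $\vol(Y)\geq L^3-3K_F^2$.
\end{lem}

\begin{proof}
Let $m>0$ with $mL$ Cartier. Since $\OO_F(F)$ is trivial, there are exact
sequences
$$0\to\OO_Y(mL-(j+1)F)\to\OO_Y(mL-jF)\to\OO_F(mK_F)\to0$$
for $0\leq j<m$. They give
$$h^0(Y,mK_Y)\geq h^0(Y,mL)-m\,h^0(F,mK_F).$$
Divide by $m^3/6$ and let $m\to\infty$, using that $L$ and $K_F$ are nef.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:key}
Assume that $K_F^2=1$ and that $K_Y\equiv nF+Z$ for a positive integer $n$ and an
effective divisor $Z$. Then
$$L^3\geq\frac43n+1.$$
\end{prop}

\begin{proof}
Write $Z=\sum e_iD_i$ with distinct prime divisors $D_i$ and positive integers
$e_i$. For general $F$, each $D_i|_F$ is an effective Cartier divisor on $F$. So
$(L\cdot F\cdot D_i)=(K_F\cdot D_i|_F)$ is a nonnegative integer, and
$$\sum e_i(L\cdot F\cdot D_i)=(K_F\cdot Z|_F)=K_F^2=1.$$
Hence $Z$ has a component $D$ of coefficient $1$ with $(L\cdot F\cdot D)=1$.

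Take $\mu\colon T\to Y$ as in Lemma \ref{lem:adj}, and put $H=\mu^*L$ and
$C=\mu^*F$. Then $H$ is nef by Lemma \ref{lem:nef}, and
$$(H\cdot C)=1,\qquad H^2=(L^2\cdot D).$$
In particular $f\circ\mu\colon T\to B$ is surjective. The connected components of
its general fiber $C$ are fibers of the Stein factorization, so $H$ has the same
degree on each of them. This degree is an integer, since $L$ is Cartier near $F$.
Thus $C$ is connected and $f\circ\mu$ is a fibration.

Now $K_Y+Z\equiv2K_Y-nF=2L-(n+2)F$. Lemma \ref{lem:adj} gives
$$K_T+\Delta\equiv2H-(n+2)C$$
with $\Delta\geq0$. Intersecting with $H$ and applying Lemma \ref{lem:genus}, we
obtain
$$-2\leq((K_T+H)\cdot H)\leq3H^2-(n+2),$$
that is, $H^2\geq\frac n3$. Finally, $L\equiv(n+1)F+Z$ is nef, so
\[L^3\geq(n+1)(L^2\cdot F)+(L^2\cdot D)\geq n+1+\frac n3.\qedhere\]
\end{proof}

\section{\bf Proof of theorems}\label{sec:proof}

Let $X$ be a projective $3$-fold of general type and write $p_g=p_g(X)$. The right
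side of \eqref{eq:N} is negative for $p_g\leq2$, so we suppose that $p_g\geq3$.
Both sides are birational invariants, so we may also suppose that $X$ is a
terminal $3$-fold with $K_X$ nef. Choose a resolution $\pi\colon W\to X$ such that
$$|K_W|=|M|+E,$$
where $|M|$ is base point free and $E$ is the fixed part. Let
$\gamma\colon W\to\Sigma\subseteq\bP^{p_g-1}$ be the morphism given by $|M|$, with
image $\Sigma$, and put $d_X=\dim\Sigma$. Since $\Sigma$ is nondegenerate,
\begin{equation}\label{eq:deg}
\deg\Sigma\geq p_g-d_X.
\end{equation}

\subsection{Case $d_X=3$}\

\begin{thm}[Kobayashi \cite{Kob92}]\label{d3}
If $d_X=3$, then $\vol(X)\geq2p_g-6$.
\end{thm}

\begin{proof}
By Bertini's theorem, two general members of $|M|$ meet in a smooth irreducible
curve $C\not\subseteq E$. Restricting twice gives $h^0(C,M|_C)\geq p_g-2$. The
divisor $M|_C$ is special, because $K_C\sim3M|_C+E|_C$. By Clifford's theorem,
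\[\vol(X)\geq M^3=\deg M|_C\geq2(p_g-3).\qedhere\]
\end{proof}

\subsection{Case $d_X=2$}\

\begin{thm}\label{d2}
If $d_X=2$, then $\vol(X)\geq\frac43p_g-\frac{10}3$.
\end{thm}

\begin{proof}
A general member $S\in|M|$ is smooth and irreducible by Bertini's theorem. It is
of general type, since $K_W|_S$ is big and $S|_S$ is nef. Let $C$ be a general
fiber of the Stein factorization of $S\to\gamma(S)$. As $\gamma(S)$ is a general
hyperplane section of $\Sigma$, we have $M|_S\equiv aC$ for an integer
$a\geq\deg\Sigma\geq p_g-2\geq1$. Thus $K_S\equiv2aC+E|_S$, and
Lemma~\ref{lem:83} gives
$$\vol(S)\geq\frac83(2a-1)\geq\frac83(2p_g-5).$$

On the other hand, $S$ is neither $\pi$-exceptional nor a component of $E$. So
$D=\pi(S)$ has coefficient $1$ in $Z=\pi_*(S+E)\sim K_X$. Lemma \ref{lem:adj} gives
a smooth surface $T$ birational to $S$ and a morphism $\mu\colon T\to X$ with
$2\mu^*K_X\sim_\bQ K_T+\Delta$ and $\Delta\geq0$. Since $K_X$ is nef,
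$$\vol(S)=\vol(K_T)\leq(2\mu^*K_X)^2=4(K_X^2\cdot D)\leq4K_X^3=4\vol(X).$$
The two estimates together give $\vol(X)\geq\frac23(2p_g-5)$.
\end{proof}

\subsection{Case $d_X=1$ and proof of main theorems}\

\begin{proof}[Proof of Theorem \ref{main2}]
Let $W$, $\psi$ and $A$ be as in the statement, and let $f\colon Y\to B$ be a
minimal model of $W$ over $B$. Pushing forward a member of $|K_W-\psi^*A|$, we get
an effective divisor $Z$ on $Y$ with
$$K_Y\sim f^*A+Z\equiv nF+Z.$$
We use the notation of Section \ref{sec:pencil}.

If $K_F^2=1$, then Lemma \ref{lem:siu} and Proposition \ref{prop:key} give
$$\vol(W)=\vol(Y)\geq L^3-3\geq\frac43n-2.$$

If $K_F^2\geq2$, then $L^3\geq(n+1)K_F^2\geq2(n+1)$, because $L\equiv(n+1)F+Z$ is
nef. Since $(n+1)K_Y\equiv nL+Z$, it follows that
$$\vol(W)\geq\Big(\frac n{n+1}\Big)^3L^3\geq\frac{2n^3}{(n+1)^2}.$$
For $n=2$ the right side is $\frac{16}9>\frac23$. For $n\geq3$ it exceeds $2n-4$,
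which is at least $\frac43n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the setting at the start of this section. If $d_X=3$, then
$p_g\geq4$, so $2p_g-6\geq\frac43p_g-\frac{10}3$ and Theorem \ref{d3} applies. The
case $d_X=2$ is Theorem \ref{d2}.

If $d_X=1$, let $W\xrightarrow{\psi}B\to\Sigma$ be the Stein factorization of
$\gamma$. Then $M\sim\psi^*A$, where $A$ has degree
$n\geq\deg\Sigma\geq p_g-1\geq2$ by \eqref{eq:deg}, and $E\in|K_W-\psi^*A|$.
Theorem \ref{main2} gives
\[\vol(X)\geq\frac43(p_g-1)-2=\frac43p_g-\frac{10}3.\qedhere\]
\end{proof}

\end{document}
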